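# The Graphical Horseshoe and the Graphical Lasso: Spectral Norm Inconsistency at Sparse Precision Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $p\times p$ precision matrix with bounded spectrum and at most $k$ nonzero entries per row can be estimated in spectral norm at the rate $k\sqrt{\log p/n}$ by treating the rows separately. For methods based on the full Gaussian likelihood, the guarantees valid on this whole class are of the much larger order $\sqrt{pk\log p/n}$. We show that the gap is real as soon as $k$ exceeds an arbitrarily small power of $p$. The graphical horseshoe posterior with a small global parameter then has worst case spectral error of order at least $1\wedge\sqrt{pk\log p/n}$, and we give a matching upper bound. The lower bound also holds for spike and slab priors, the graphical lasso, and SCAD, MCP and $\ell_0$ penalized likelihood. With the default half-Cauchy hyperprior, the graphical horseshoe is inconsistent when $n\lesssim p\log p$. The proofs use the two properties that make the horseshoe optimal for sparse normal means: small observations are shrunk to nearly zero, and no observation is shrunk by much.

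## 1. Introduction

Let $X_1,\dots,X_n$ be independent $N_p(0,\Omega_0^{-1})$ vectors, and put $S=n^{-1}\sum_iX_iX_i^\top$. The precision matrix is assumed to belong to
$$
\mathcal P(k)=\{\Omega=\Omega^\top:\ \text{all eigenvalues lie in }[\tfrac12,2],\ \text{each row has at most }k\text{ nonzero entries}\}.
$$
We measure errors in the spectral norm, which controls eigenvalues and eigenvectors. Estimators assembled from separate sparse regressions attain the rate
$$
k\sqrt{\log p/n}\tag{1}
$$
in probability, uniformly over $\mathcal P(k)$, whenever (1) tends to zero (Sun and Zhang, 2013; Ren et al., 2015). This is the minimax rate for a wide range of $(k,n,p)$ (Cai, Liu and Zhou, 2016). The dimension enters only through its logarithm.

Many popular methods use the full likelihood instead. They include the graphical lasso (Yuan and Lin, 2007; Friedman et al., 2008), its nonconvex variants (Lam and Fan, 2009), spike and slab priors (Wang, 2015) and the graphical horseshoe (Li, Craig and Bhadra, 2019). For such methods, the published bounds that need no structure beyond sparsity and bounded eigenvalues are of Frobenius type (Rothman et al., 2008; Lam and Fan, 2009; Banerjee and Ghosal, 2015; Sagar et al., 2024). On $\mathcal P(k)$ they are of the order
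$$
\sqrt{pk\log p/n},\tag{2}
$$
and so require more observations than variables.

Better bounds are available under irrepresentability (Ravikumar et al., 2011), a minimal signal strength (Loh and Wainwright, 2017), or decomposability of the graph (Lee and Cao, 2021). Others change the procedure, by using a pseudo-likelihood (Atchadé, 2019) or, for sparse covariances, by thresholding posterior draws (Lee and Lee, 2021). On the negative side, Meinshausen (2008) showed that the graphical lasso can select the wrong graph, and Zhang, Wainwright and Jordan (2017) proved lower bounds for separable penalties in ill-conditioned regression. Neither result concerns the spectral rate. To our knowledge it has not been decided whether (1) or (2) describes the full likelihood methods. For posteriors, this is an instance of the problem of contraction in a loss that is not tied to testing, studied by Hoffmann, Rousseau and Schmidt-Hieber (2015) and listed as a major open challenge by Maleki et al. (2026).

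We show that the answer is (2), for every $k$ that grows like a power of $p$. For example, let $k=\lceil p^{0.01}\rceil$ and $n=p$. Then (1) is at most of order $n^{-0.48}$, while the graphical lasso and the graphical horseshoe are inconsistent.

The starting point is the analysis of the horseshoe in the normal means problem by van der Pas, Kleijn and van der Vaart (2014). They found that the horseshoe acts like a thresholding rule at the level $\sqrt{2\log(1/\tau)}$. Observations below this level are nearly annihilated, and all observations satisfy the bounded shrinkage property of Johnstone and Silverman (2004). With independent coordinates, these two facts yield optimality. We apply them to the full conditional distributions of the entries of $\Omega$, where they have a different consequence. A rule with both properties maps orthogonal input vectors to strongly correlated outputs. We construct a precision matrix for which this happens repeatedly, until the errors in a fixed fraction of all columns point in a common direction.

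Section 2 describes the priors and their full conditionals. Section 3 contains the results on posterior distributions and Section 4 the result on penalized likelihood. The unfavourable matrix is constructed in Section 5, and Section 6 discusses what remains open. All proofs are collected in the appendix.

### 1.1. Notation

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. Deleting row and column $j$ of $\Omega$ gives $\Omega_{-j}$. We put $\Delta=\Omega-\Omega_0$ and $\Sigma_0=\Omega_0^{-1}$. Probabilities $\mathbb P$ and expectations $\mathbb E$ refer to the data under $\Omega_0$. Limits are taken as $n\to\infty$, with $p$, $k$ and the tuning parameters depending on $n$. The positive constants $c,C$ do not depend on $n$ and may change from line to line.

## 2. The graphical horseshoe prior

Let $(H_\tau)$ be a family of distributions on $\mathbb R$, let $\nu$ be a hyperprior on $\tau$, possibly degenerate, and fix $a\ge0$. We study the priors
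$$
\mu(d\Omega,d\tau)=1\{\Omega\succ0\}\prod_{i<j}H_\tau(d\omega_{ij})\prod_ie^{-a\omega_{ii}}d\omega_{ii}\ \nu(d\tau).\tag{3}
$$
The posterior $\Pi(\cdot\mid X)$ is proportional to $(\det\Omega)^{n/2}e^{-n\operatorname{tr}(S\Omega)/2}\mu$. It is proper if $a>0$. If $a=0$ and the total mass is infinite, we define it to be the zero measure.

For the horseshoe, $H_\tau$ is the law of $\tau VZ$, with $V$ standard half-Cauchy and $Z$ an independent standard normal. Taking $a=0$ and $\nu$ half-Cauchy gives the posterior of Li, Craig and Bhadra (2019). The horseshoe distribution and its density $f_\tau$ satisfy
$$
H_\tau(|t|>u)\le\frac\tau u,\qquad f_\tau(t)\ge\frac{c\,\tau}{\tau^2+t^2}.\tag{4}
$$
The first bound follows by conditioning on $Z$. The second follows from $f_1(t)>\frac12(2\pi^3)^{-1/2}\log(1+4/t^2)$ (Carvalho, Polson and Scott, 2010, Theorem 1).

Our first lower bound needs only two features of $H_\tau$. For $w\in(0,1)$ and $A\ge1$, let $\mathcal H(w,A)$ consist of the distributions $H$ with
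$$
\int(nt^2\wedge1)\,H(dt)\le Aw,\qquad \inf_{|t|\le1}H\big[t-n^{-1/2},\,t+n^{-1/2}\big]\ge w^A.\tag{5}
$$
The second condition forces $w\to0$. By (4), the horseshoe belongs to $\mathcal H(w,A)$ if $A\ge2$ and $Cw^A\sqrt n\le\tau\le w/\sqrt n$. If $n\le w^{-A'}$ and $A$ is large enough, so does a spike and slab prior with slab weight $w$ and a fixed, positive, continuous slab density. The threshold that corresponds to $w$ is
$$
\zeta=\sqrt{2\log(1/w)}.
$$

The link with the normal means problem is the column representation of Wang (2012). Fix $j$, and let $x=\sqrt n(\omega_{ij})_{i\ne j}$, with true value $x^0$. Put
$$
G=\Big(S_{jj}+\frac{2a}n\Big)\Omega_{-j}^{-1},\qquad G^0=S_{jj}\,\Omega_{0,-j}^{-1},\qquad z=-\sqrt n\,(S_{ij})_{i\ne j}-G^0x^0 .
$$
Regressing the other variables on variable $j$ shows that $z\sim N(0,G^0)$, given the $n$ observations of variable $j$.

Replace $\omega_{jj}$ by the Schur complement $\omega_{jj}-x^\top\Omega_{-j}^{-1}x/n$. This substitution has unit Jacobian, and afterwards neither the determinant nor the constraint $\Omega\succ0$ involves $x$. Given $\tau$, $\Omega_{-j}$ and the Schur complement, the posterior of $x$ is therefore its product prior tilted by
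$$
\exp\big(-\tfrac12x^\top Gx+x^\top(G^0x^0+z)\big).\tag{6}
$$
Given the other coordinates of $x$ as well, the posterior of $x_i$ is its prior tilted by
$$
\exp\big(-\tfrac12G_{ii}(x_i-u_i)^2+z_i(x_i-u_i)\big),\qquad u_i=\frac{(G^0x^0)_i-\sum_{l\ne i}G_{il}x_l}{G_{ii}}.\tag{7}
$$
This is a one-dimensional normal means posterior with signal $u_i$.

We encode thresholding behaviour by the sets
$$
\Gamma(u)=\begin{cases}\{0\},&|u|\le\epsilon\zeta,\\ [u-C_0\zeta,\ u+C_0\zeta],&|u|>\epsilon\zeta,\end{cases}\tag{8}
$$
where $\epsilon\in(0,\frac14]$ and $C_0\ge2$ are constants. Lemma A.1 shows that $x_i$ is very close to $\Gamma(u_i)$ on average.

## 3. Spectral norm error of the posterior

Theorem 3.1 gives the lower bound for priors in the class (5), and Theorem 3.2 shows that it is sharp. Theorem 3.3 treats the half-Cauchy hyperprior.

**Theorem 3.1.** *Fix $\alpha>1$, $\eta\in(0,1]$ and $A\ge1$. Suppose that $k\to\infty$, $k\le p$, $w\le(k/p)^\alpha$ and $k^2\log(1/w)=o(n)$, and that $H_\tau\in\mathcal H(w,A)$ for $\nu$-almost all $\tau$. Put $p_0=\lfloor p\wedge k^{1/\eta}\rfloor$. Then there are a constant $c=c(\alpha,\eta,A)>0$ and matrices $\Omega_0\in\mathcal P(k)$ such that*
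$$
\mathbb E\,\Pi\Big(\|\Omega-\Omega_0\|\le c\Big\{1\wedge\sqrt{\frac{p_0k\log(1/w)}n}\Big\}\ \Big|\ X\Big)\to0 .
$$

For the horseshoe, $w$ plays the role of $\tau\sqrt n$. The choices $w=(k/p)^\alpha$ with $\alpha>1$ are the analogues of values of $\tau$ that give the minimax rate for normal means (van der Pas et al., 2014, Theorem 3.3). Since $\eta$ is arbitrary, the theorem rules out every bound of the form $k^C\sqrt{\log(1/w)/n}$. If $k\ge p^\eta$, then $p_0=p$.

**Theorem 3.2.** *Let $a>0$, and use the horseshoe with a fixed $\tau$ satisfying $p^{-A}\le\tau\sqrt n\le p^{-4}$. If $n\le p^A$ and $pk\log p=o(n)$, then for some constant $C$,*
$$
\sup_{\Omega_0\in\mathcal P(k)}\mathbb E\,\Pi\Big(\|\Omega-\Omega_0\|_F>C\sqrt{\frac{pk\log p}n}\ \Big|\ X\Big)\to0 .
$$

Theorem 3.2 is a version of the Frobenius bound of Sagar et al. (2024), included so that the upper and lower bounds refer to the same prior. For this prior, with $p^\eta\le k\le p$ and $n\le p^A$, the two theorems give the following picture.

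1. If $k^2\log p\ll n\lesssim pk\log p$, the posterior is inconsistent in spectral norm, although consistent estimators exist.
2. If $n\gg pk\log p$, the worst case contraction rate in spectral norm is exactly (2). This is a factor $\sqrt{p/k}$ slower than (1).

Thus the trivial inequality $\|\Delta\|\le\|\Delta\|_F$ cannot be improved in the worst case. Letting the data choose $\tau$ does not repair this.

**Theorem 3.3.** *Use the horseshoe with $\nu$ standard half-Cauchy and any fixed $a\ge0$. Suppose that $k\ge p^\eta$, $k^2\log p=o(n)$ and $n\le p^A$ for fixed $\eta,A>0$. Then there are a constant $c>0$ and matrices $\Omega_0\in\mathcal P(k)$ such that*
$$
\mathbb E\,\Pi\Big(\|\Omega-\Omega_0\|\le c\Big\{1\wedge\sqrt{\frac{p\log p}n}\Big\}\ \Big|\ X\Big)\to0 .
$$

In this regime the default graphical horseshoe needs $n\gg p\log p$ for consistency, whereas $n\gg k^2\log p$ suffices for estimation.

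## 4. Penalized likelihood

The same construction applies to minimizers over $\Omega\succ0$ of
$$
Q(\Omega)=\operatorname{tr}(S\Omega)-\log\det\Omega+\sum_{i\ne j}\operatorname{pen}(\omega_{ij}).
$$
We assume that $\operatorname{pen}(0)=0$ and that, for some $A\ge1$ and all $t,t'$,
$$
\operatorname{pen}(t)\ge A^{-1}\lambda(|t|\wedge\lambda),\qquad|\operatorname{pen}(t)-\operatorname{pen}(t')|\le A\lambda(|t-t'|+\lambda).\tag{9}
$$
This covers the lasso penalty $\lambda|t|$, SCAD and MCP with fixed shape parameter, and the $\ell_0$ penalty $\lambda^21\{t\ne0\}$.

**Theorem 4.1.** *Fix $\eta\in(0,1]$ and assume (9). Suppose that $k\to\infty$, $k\le p$, $\lambda\ge56A\sqrt{\log p/n}$ and $k\lambda\to0$. Put $p_0=\lfloor p\wedge k^{1/\eta}\rfloor$. Then there are a constant $c=c(\eta,A)>0$ and matrices $\Omega_0\in\mathcal P(k)$ such that, with probability tending to one, every minimizer $\widehat\Omega$ of $Q$ satisfies*
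$$
\|\widehat\Omega-\Omega_0\|>c\,\big\{1\wedge\lambda\sqrt{p_0k}\big\}.
$$

Rothman et al. (2008, Theorem 1) proved that the graphical lasso has Frobenius error of order (2) when $\lambda$ is a large multiple of $\sqrt{\log p/n}$ and (2) tends to zero. For $k\ge p^\eta$, Theorem 4.1 therefore identifies (2) as its exact worst case rate in spectral norm. In particular, the conclusion of Ravikumar et al. (2011) on the spectral norm cannot hold under sparsity and eigenvalue bounds alone.

The proof uses only optimality with respect to one coordinate $x_i$ at a time. It is unchanged if $\lambda\operatorname{tr}\Omega$ is added to $Q$, or if the penalties vary over the entries while satisfying (9).

## 5. The unfavourable matrix

**Constants.** Given $\epsilon$ and $C_0$ as in (8) and an integer $D\ge1$, put $L=2(1+C_0/\epsilon)$. Choose a prime $q$ with $\sqrt{q-1}\ge4DL$, and set
$$
\rho=(q-1)^{-1/2},\qquad\kappa=q^{-D-1}/(32L).
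$$

**Sizes.** Let $k\le p_0\le p\wedge k^{D/4}$, with $k$ large, and let $d\ge1$ be the largest integer with $q^{(d-1)D}\le p_0/k$. Put
$$
m=q^{d-1},\quad N_t=q^{d+2(D-t)}\ \ (0\le t\le D),\quad r=\lfloor k/(4N_0)\rfloor,\quad K=rN_0,\quad J=Km^D .
$$
Since $m\le k^{1/4}$, we have $mN_0\le q^{2D+1}\sqrt k\le k/8$. Hence
$$
r\ge m,\qquad k/8\le K\le k/4,\qquad q^{-D}p_0/8\le J\le p_0/4 .\tag{10}
$$

**Strong edges.** Take a complete $m$-ary tree with leaves at level $0$ and root at level $D$. To each node at level $t$ attach a *cell* of $N_t$ variables, identified with the vector space $\mathbb F_q^{\,d+2(D-t)}$. This space has at least $m$ distinct linear hyperplanes. Assign to the $m$ children $g$ of a node distinct hyperplanes $Z_g$ in the cell of that node.

For each node $g$ other than the root, define two unit vectors.

- The vector $o_g$ is positive and constant on the cell of $g$, and zero elsewhere.
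- The vector $v_g$ is a positive multiple of $1_{Z_g}-1/q$ on the cell of the parent of $g$, and zero elsewhere.

A hyperplane contains a fraction $1/q$ of the points, and two distinct hyperplanes share a fraction $1/q^2$. Consequently all the vectors $o_g,v_g$ are orthonormal. Take $r$ disjoint copies of this system, and put
$$
W=-\sum_{\text{copies}}\ \sum_g\big(v_go_g^\top+o_gv_g^\top\big),\qquad B=I+\rho W .
$$
The matrix $W$ has zero diagonal and satisfies $W^3=W$ and $\|W\|=1$. If $i$ lies in a cell at level $t$ and $i'$ in the cell of its child $g$, then
$$
(-\rho W)_{ii'}=\frac q{N_{t-1}}\times\begin{cases}1,&i\in Z_g,\\-1/(q-1),&i\notin Z_g.\end{cases}\tag{11}
$$

**Weak edges.** To each leaf assign $K$ further variables, called *probes*, so that there are $J$ probes in all. The symmetric matrix $\Theta$ has the entry $-\zeta/\sqrt{qn}$ between each probe and each of the $K$ variables in the $r$ cells of its leaf. Its other entries vanish, so $\|\Theta\|=K\zeta/\sqrt{qn}$.

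The cells and probes use at most $3J\le p_0$ variables. The remaining variables are called *free*, and their rows in $W$ and $\Theta$ are zero. For Theorem 3.3 only, we also turn some free variables into disjoint *pairs* $\{i,i'\}$ with $W_{ii'}=1$. This preserves the stated properties of $W$.

The true precision matrix is
$$
\Omega_0=B^{-1}+\Theta=I+\frac{\rho^2W^2-\rho W}{1-\rho^2}+\Theta .\tag{12}
$$
In $B^{-1}$ a cell is linked only to itself, its parent and its children. Each row of $\Omega_0$ therefore has at most $(m+2)N_0+K\le4K\le k$ nonzero entries. If $k\zeta=o(\sqrt n)$, then $\|\Theta\|\to0$ and $\Omega_0\in\mathcal P(k)$ for large $n$.

**The mechanism.** Consider the column of a probe, on the scale of $x$. Its true entries have size $\zeta/\sqrt q$, so they are shrunk to zero. By (11), the resulting error creates a signal in the parent cell. This signal equals $\sqrt q\,\zeta$ on a hyperplane and is of order $\zeta/\sqrt q$ elsewhere.

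The signal has mean zero, and signals coming from different children are orthogonal. After thresholding, however, only the part on the hyperplane survives. Its mean is positive, whichever child it came from, and this mean creates the same kind of signal one level higher. Each step loses a constant factor and merges $m$ branches. After $D$ steps, the columns of all $J$ probes have a substantial component along a single vector. This is the unit vector $o$ that is positive and constant on the $r$ root cells.

## 6. Concluding remarks

The failure comes from the alignment of the errors. Near $\Omega_0$, a typical probe column has an error of order $\sqrt k\,\zeta/\sqrt n$, as one expects for a $k$-sparse vector. The variables in the root cells collect false edges from most branches of the tree and become spurious hubs. A prior or penalty that treats entries separately charges nothing extra for hubs.

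The matrices (12) contain edges whose size is a small constant times the threshold. Our results are therefore compatible with positive results under a minimal signal strength. They are worst case statements, and the constants in the proofs are far from optimal.

Three questions remain. Our proof needs $k\to\infty$, and we do not know what happens for bounded degree. Theorem 3.1 does not cover fixed values $\tau\sqrt n\ge k/p$, and Theorem 4.1 does not cover small $\lambda$. Finally, Theorem 3.3 is a factor $\sqrt k$ below (2), so the exact rate under the half-Cauchy hyperprior is not determined.

## Appendix A. Proofs

Lemma A.1 establishes thresholding behaviour for a single coordinate, and Lemma A.2 transfers it to a column of $\Omega$. Lemma A.3 is the deterministic argument that carries the error from a leaf to the root. Lemma A.4 combines these and gives Theorem 3.1. Lemma A.5 contains the prior mass bounds needed for Theorems 3.2 and 3.3. The proof of Theorem 4.1 comes last.

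The first lemma plays the role of Lemmas A.2 and A.3 of van der Pas et al. (2014), for posterior draws and for a signal $u$ that may depend on the noise $z$.

**Lemma A.1.** *Let $\epsilon\le1/20$, $C_0=8+\sqrt{8(A+1)}$ and $\zeta=\sqrt{2\log(1/w)}$. For all sufficiently small $w$ there is a function $\psi$ with the following properties.*

*(i) Let $H\in\mathcal H(w,A)$, $\gamma\in[1-\epsilon,2]$, $|u|\le\sqrt n$ and $z\in\mathbb R$. Let $x$ have the law of $\sqrt n\,t$, $t\sim H$, tilted by $\exp(-\gamma(x-u)^2/2+z(x-u))$. Then $\operatorname E\operatorname{dist}(x,\Gamma(u))^2\le\psi(z)$.*

*(ii) If $Z$ is centred normal with variance in $[\frac12,1+\epsilon]$, then $\operatorname E\psi(Z)\le w^{1-14\epsilon}$.*

*Proof.* We show that, for a large constant $C$, one can take
$$
\psi(z)=Cw^{1-12\epsilon}e^{z^2/2}1\{|z|\le\zeta\}+Cz^21\{|z|>\zeta\}.
$$

*Bounded shrinkage.* By the second condition in (5), the normalizing constant of the tilted law is at least $w^Ae^{-1-|z|}$. If $|x-u|\ge8|z|$, the tilting factor is at most $e^{-(x-u)^2/8}$. Put $R=8|z|+\sqrt{8(A+1)}\,\zeta$, so that $e^{-R^2/16}\le e^{-4z^2}w^{A+1}$. Since $t^2e^{-t^2/8}\le6e^{-t^2/16}$,
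$$
\operatorname E(x-u)^21\{|x-u|>R\}\le6w^{-A}e^{1+|z|}e^{-R^2/16}\le Cw.\tag{13}
$$
If $|u|>\epsilon\zeta$, the distance to $\Gamma(u)$ is $(|x-u|-C_0\zeta)_+$. By (13), its second moment is at most $64(|z|-\zeta)_+^2+Cw\le\psi(z)$.

*Small signals.* Let $|u|\le\epsilon\zeta$, so that the distance is $|x|$. If $|z|>\zeta$, then (13) gives $\operatorname Ex^2\le2u^2+2R^2+Cw\le Cz^2$.

If $|z|\le\zeta$, write the tilting factor as $e^{-\gamma x^2/2+bx}$ with $b=\gamma u+z$. By the first condition in (5), the untilted law gives mass at least $\frac12$ to $[-1,1]$. The normalizing constant is thus at least $\frac12e^{-1-|b|}$. Writing $x^2=(x^2\wedge1)(x^2\vee1)$, we find
$$
\operatorname Ex^2\le2e^{1+|b|}Aw\,\sup_x\,(x^2\vee1)e^{-\gamma x^2/2+bx}\le Cw\,e^{b^2/(2\gamma)+3|b|}.
$$
Here $b^2\le z^2+5\epsilon\zeta^2$ and $1/\gamma\le1+2\epsilon$. For large $\zeta$ the exponent is therefore at most $z^2/2+6\epsilon\zeta^2$. As $e^{6\epsilon\zeta^2}=w^{-12\epsilon}$, this proves (i).

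The density of $Z$ is at most $e^{-(1-\epsilon)z^2/2}$. Hence $\operatorname E\psi(Z)\le C\zeta w^{1-13\epsilon}+C\zeta w^{1-\epsilon}$, which proves (ii). ∎

For a column $j$, let $u$ be the vector in (7) and let $\xi$ be the vector with entries $\xi_i=\operatorname{dist}(x_i,\Gamma(u_i))$. When $j$ is a probe or a free variable, row $j$ of $W$ is zero, and we write $W$ also for $W_{-j}$.

**Lemma A.2.** *Let $\Omega_0$ be as in (12), with $\|\Theta\|\to0$ and $\log p=o(n)$. There is a constant $\delta\in(0,\rho/2]$ such that the event $\mathcal S=\{\max_j|S_{jj}-1|\le\delta\}$ has probability tending to one, and the following hold for large $n$ and every probe or free variable $j$.*

*(i) On $\mathcal S$, if $\|\Delta\|\le\delta$, then $G_{ii},G^0_{ii}\in[1-\epsilon,1+\epsilon]$ and $|u_i|\le\sqrt n$ for all $i$, and*
$$
\|u-x^0+\rho W(x-x^0)\|\le\kappa(\|x\|+\|x^0\|).\tag{14}
$$

*(ii) Let $\epsilon$, $C_0$ and $\Gamma$ be as in Lemma A.1, for a value $w\to0$ that need not be the one used to define $\Theta$. If $H_\tau\in\mathcal H(w,A)$ for all $\tau\in\mathcal T$, then*
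$$
\mathbb E\,1_{\mathcal S}\int\|\xi\|^2\,1\{\|\Delta\|\le\delta,\ \tau\in\mathcal T\}\,d\Pi(\cdot\mid X)\le p\,w^{1-14\epsilon}.
$$

*Proof.* We have $\|\Sigma_0-B\|\to0$, and $B$ has unit diagonal. The chi-square tail bound and a union bound give $\mathbb P(\mathcal S)\to1$ for every fixed $\delta$.

Suppose that $|S_{jj}-1|\le\delta$ and $\|\Delta_{-j}\|\le\delta$. Since $(B^{-1})_{-j}=(B_{-j})^{-1}$, both $G$ and $G^0$ are within $C\delta$ of $I+\rho W$ in spectral norm. The diagonal part $G_{\rm d}$ of $G$ is then within $C\delta$ of $I$. By (7),
$$
u=G_{\rm d}^{-1}\big(G^0x^0-(G-G_{\rm d})x\big),
$$
and this differs from $(I+\rho W)x^0-\rho Wx$ by at most $C\delta(\|x\|+\|x^0\|)$. For small $\delta$ we obtain (14) and the bounds on the diagonal entries. If $\|\Delta\|\le\delta$, then also $\|x-x^0\|\le\delta\sqrt n$ and $\|x^0\|\le\delta\sqrt n$. Thus $\|u\|\le5\delta\sqrt n\le\sqrt n$, and (i) is proved.

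For (ii), fix $i$. On $\mathcal S$, the indicator in the integral is bounded by $1\{\|\Delta_{-j}\|\le\delta,\ |u_i|\le\sqrt n,\ \tau\in\mathcal T\}$. This depends only on the variables that are conditioned on in (7). By Lemma A.1(i), the contribution of $\xi_i^2$ to the integral is at most $\psi(z_i)$. Bound $1_{\mathcal S}$ by $1\{|S_{jj}-1|\le\delta\}$, and apply Lemma A.1(ii) conditionally on the observations of variable $j$. Summing over $i$ completes the proof. ∎

The next proof compares $x$ with the solution of a linear system on a prescribed support, as in the primal-dual witness method of Wainwright (2009).

**Lemma A.3.** *Let $x$ and $u$ be any vectors satisfying (14), and let $\xi_i=\operatorname{dist}(x_i,\Gamma(u_i))$.*

*(i) If $j$ is free, then $\|x\|\le2\|\xi\|$, whatever the value of $\zeta$ in $\Gamma$.*

*(ii) If $j$ is a probe, $\Gamma$ and $\Theta$ are defined with the same $\zeta$, and $\|\xi\|\le\kappa\zeta\sqrt K$, then*
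$$
\langle o,x\rangle\ge\tfrac14q^{-D-1/2}\zeta\sqrt K .
$$

*Proof.* Let $y_i$ be the point of $\Gamma(u_i)$ nearest to $x_i$. Then $\|x-y\|=\|\xi\|$ and $|y_i-u_i|\le C_0\zeta$. Moreover,
$$
|y_i|\le L|u_i-u'|\qquad\text{whenever }|u'|\le\epsilon\zeta/2.\tag{15}
$$
Indeed, if $y_i\ne0$, then $|u_i|>\epsilon\zeta$. This gives both $|u_i-u'|\ge|u_i|/2$ and $|y_i|\le(1+C_0/\epsilon)|u_i|$. We also note that $L\rho\le\frac14$ and $L\kappa\le\frac14$.

If $j$ is free, then $x^0=0$. By (14) and (15) with $u'=0$, we have $\|y\|\le L(\rho+\kappa)\|x\|\le\|x\|/2$. This proves (i).

*The comparison vector.* Let $j$ be a probe, and let $g_0,\dots,g_D$ be the path from its leaf to the root. The vector $x^0$ equals $-\zeta/\sqrt q$ on the cells of $g_0$ and vanishes elsewhere. For $1\le t\le D$, let $T_t$ be the union over the $r$ copies of the hyperplanes $Z_{g_{t-1}}$, which lie in the cells of $g_t$. Put $T=\bigcup_tT_t$, so that $|T|\le K$. Define $x^*$, supported on $T$, and $u^*$ by
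$$
u^*=x^0-\rho W(x^*-x^0),\qquad x_i^*=u_i^*+(y_i-u_i)\quad(i\in T).
$$
This linear system has a unique solution, because $\|\rho W\|<1$. We claim that
$$
\tfrac12\sqrt q\,\zeta\le x_i^*\le2\sqrt q\,\zeta\quad(i\in T),\qquad|u_i^*|\le\epsilon\zeta/2\quad(i\notin T).\tag{16}
$$

Work within one copy, and put $M=\|x^*\|_\infty$. Let $\bar x_t$ be $q/N_t$ times the sum of $x^*-x^0$ over the cell of $g_t$. Then $\bar x_0=\sqrt q\,\zeta$, and for $t\ge1$ the number $\bar x_t$ is the average of $x^*$ over the part of $T_t$ in this copy. By (11), the entries of $-\rho W(x^*-x^0)$ are sums of two terms.

- The term coming from the children equals $\bar x_{t-1}$ on $T_t$ and $-\bar x_{t-1}/(q-1)$ on the rest of the cell of $g_t$. It is zero elsewhere.
- The term coming from the parent is at most $(q/N_{t-1})(N_t/q)M=M/q^2$ in absolute value.

Hence $|x_i^*-\bar x_{t-1}|\le M/q^2+C_0\zeta$ for $i\in T_t$. Our choice of $q$ gives $D/q^2\le\frac18$ and $DC_0\le\sqrt q/4$. By induction on $t$,
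$$
|x_i^*-\sqrt q\,\zeta|\le D(M/q^2+C_0\zeta)\le M/8+\sqrt q\,\zeta/4\qquad(i\in T).
$$
This implies $M\le2\sqrt q\,\zeta$, and then the first part of (16). For $i\notin T$,
$$
|u_i^*|\le\frac\zeta{\sqrt q}+\frac{2\sqrt q\,\zeta}{q-1}+\frac{2\sqrt q\,\zeta}{q^2}\le\frac{5\zeta}{\sqrt q}\le\frac{\epsilon\zeta}2,
$$
since $\sqrt q\ge4L\ge16/\epsilon$. This proves (16).

*Stability.* On $T$ we have $y_i-x_i^*=u_i-u_i^*$. Off $T$ we have $|y_i-x_i^*|\le L|u_i-u_i^*|$, by (15) and (16). Together with (14), this gives
$$
\|x-x^*\|\le\|\xi\|+L\|u-u^*\|\le\kappa\zeta\sqrt K+L(\rho+\kappa)\|x-x^*\|+L\kappa(\|x^*\|+\|x^0\|).
$$
Since $\|x^*\|+\|x^0\|\le3\zeta\sqrt{qK}$ and $L(\rho+\kappa)\le\frac12$, it follows that
$$
\|x-x^*\|\le8L\kappa\zeta\sqrt{qK}=\tfrac14q^{-D-1/2}\zeta\sqrt K .
$$
The root cells contain $Kq^{-2D}$ variables, of which a fraction $1/q$ lies in $T_D$. By (16), $\langle o,x^*\rangle\ge\frac12q^{-D-1/2}\zeta\sqrt K$. Subtracting the previous bound proves (ii). ∎

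Put
$$
\delta_n=\delta\wedge\frac{q^{-2D}}{50}\,\zeta\sqrt{\frac{p_0k}n}.
$$
For a probe $j$ we have $(\Delta o)_j=\langle o,x\rangle/\sqrt n$, because $x^0$ vanishes on the root cells. If the conclusion of Lemma A.3(ii) holds for at least half of the probes, then (10) yields
$$
\|\Delta\|\ge\|\Delta o\|\ge\sqrt{\frac J2}\;\frac{q^{-D-1/2}\zeta\sqrt K}{4\sqrt n}>\delta_n .\tag{17}
$$

**Lemma A.4.** *Construct $\Omega_0$ with $\epsilon$, $C_0$ and $\zeta$ as in Lemma A.1. Suppose that $k\to\infty$, $w\to0$, $k\zeta=o(\sqrt n)$, $\log p=o(n)$ and $pw^{1-14\epsilon}=o(k)$. If $H_\tau\in\mathcal H(w,A)$ for all $\tau\in\mathcal T$, then $\mathbb E\,\Pi(\|\Delta\|\le\delta_n,\ \tau\in\mathcal T\mid X)\to0$.*

*Proof.* Consider the joint law of the data and a posterior draw, and the event $E=\mathcal S\cap\{\|\Delta\|\le\delta_n,\ \tau\in\mathcal T\}$. Call a probe exceptional if its column has $\|\xi\|>\kappa\zeta\sqrt K$. By Lemma A.2(ii) and Markov's inequality, the probability that $E$ occurs and a given probe is exceptional is at most
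$$
\frac{pw^{1-14\epsilon}}{\kappa^2\zeta^2K}=o(1).
$$
On $E$, more than half of the probes are exceptional, since otherwise Lemmas A.2(i) and A.3(ii) would imply (17). Averaging over the probes shows that the probability of $E$ is at most twice the last display. Finally, $\mathbb P(\mathcal S)\to1$. ∎

**Proof of Theorem 3.1.** Choose $\epsilon\le1/20$ with $1-14\epsilon>1/\alpha$, and take $D\ge4/\eta$. Then $k\le p_0\le k^{D/4}$, so the construction is possible. We have $w\to0$ by (5), and
$$
pw^{1-14\epsilon}/k\le w^{1-14\epsilon-1/\alpha}\to0 .
$$
Also $\log p\le\log k+\log(1/w)=o(n)$. Lemma A.4 applies with a set $\mathcal T$ of full $\nu$-measure. ∎

Let $\mu_\tau$ denote the measure (3) for fixed $\tau$, and let $\Lambda(\Omega)$ be the likelihood ratio of $\Omega$ to $\Omega_0$. If $l_1,\dots,l_p$ are the eigenvalues of $\Sigma_0^{1/2}\Delta\Sigma_0^{1/2}$, then
$$
\log\Lambda(\Omega)=-\frac n2\Big[\operatorname{tr}\big((S-\Sigma_0)\Delta\big)+\sum_i\big(l_i-\log(1+l_i)\big)\Big].\tag{18}
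$$
For $\Omega_0\in\mathcal P(k)$ we have $\frac12\|\Delta\|_F\le\|l\|\le2\|\Delta\|_F$. The sum in (18) is therefore at least $c(\|\Delta\|_F^2\wedge\|\Delta\|_F)$, and it is at most $C\|\Delta\|_F^2$ when $\|\Delta\|_F\le\frac14$. If $\log p=o(n)$, Bernstein's inequality shows that
$$
\mathcal G=\Big\{\max_{i,j}|S-\Sigma_0|_{ij}\le C\sqrt{\log p/n}\Big\}
$$
has probability tending to one, uniformly over $\mathcal P(k)$, for a universal constant $C$.

**Lemma A.5.** *Let $H_\tau$ be the horseshoe.*

*(i) Let $\Omega_0\in\mathcal P(k)$ have $s$ nonzero off-diagonal entries, and suppose that $n\le p^A$ and $p^{-A}\le\tau\sqrt n\le p^{-4}$. Then on $\mathcal G$, for large $n$,*
$$
\int\Lambda\,d\mu_\tau\ge e^{-C_*(p+s)\log p},
$$
*where $C_*$ depends only on $A$.*

*(ii) If $x_1,\dots,x_N$ are independent horseshoe variables with scale at least $w$, and $Nw^2\le R^2$, then the probability that $\sum_ix_i^2\le R^2$ is at most $\exp(-cN^2w^2/R^2)$.*

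*Proof.* (i) Consider the box $\max_{i,j}|\Delta_{ij}|\le1/(p\sqrt n)$. It consists of positive definite matrices, and on it (18) gives $\log\Lambda\ge-Cp\log p$. By (4), each entry whose true value is zero satisfies its constraint with prior probability at least $1-p^{-3}$. The product of these probabilities exceeds $\frac12$. Each of the other entries, of which there are at most $p+s$, contributes a factor at least $p^{-C}$, with $C$ depending only on $A$.

(ii) By scaling, we may assume that the scale is $w$. For $w\sqrt t\le1$, (4) gives
$$
\operatorname Ee^{-tx_1^2}\le1-(1-e^{-1})\Pr(|x_1|\ge t^{-1/2})\le e^{-cw\sqrt t},
$$
where we may take $c\le1$. The probability in question is thus at most $\exp(tR^2-cNw\sqrt t)$. Choose $\sqrt t=cNw/(2R^2)$. ∎

We use Lemma A.5 in the usual way (Ghosal, Ghosh and van der Vaart, 2000). Since $\mathbb E\Lambda(\Omega)=1$, a bound $\int\Lambda\,d\mu\ge e^{-b}$ on $\mathcal G$ implies
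$$
\mathbb E\,1_{\mathcal G}\,\Pi(\mathcal E\mid X)\le e^b\mu(\mathcal E)\tag{19}
$$
for every nonrandom set $\mathcal E$.

**Proof of Theorem 3.2.** The total mass of $\mu_\tau$ is at most $a^{-p}$. By (4), the matrices with at least $t$ entries above the diagonal exceeding $1/(p\sqrt n)$ in absolute value have mass at most $a^{-p}p^{2t}p^{-3t}$. By (19) and Lemma A.5(i), their posterior probability tends to zero if $t$ is a large multiple of $pk$.

For the remaining matrices, $\sum_{i,j}|\Delta_{ij}|\le C\sqrt{pk}\,\|\Delta\|_F+p/\sqrt n$. Put $\varphi_n=\sqrt{pk\log p/n}$, which tends to zero. On $\mathcal G$, (18) gives
$$
\log\Lambda\le Cn\varphi_n\|\Delta\|_F+Cp\sqrt{\log p}-cn\big(\|\Delta\|_F^2\wedge\|\Delta\|_F\big),
$$
as in Rothman et al. (2008). If $\|\Delta\|_F>M\varphi_n$ for a large constant $M$, the right side is at most $-c'M^2pk\log p$ for large $n$, with $c'>0$ independent of $M$. Integrate over $\mu_\tau$, divide by the bound of Lemma A.5(i), and take $M$ large. ∎

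**Proof of Theorem 3.3.** The classes $\mathcal P(k)$ increase with $k$, so we may assume that $\eta\le\frac13$, $k=\lfloor p^\eta\rfloor$ and $A\ge5$.

*Choice of $\Omega_0$.* We use (12) with $p_0=\lfloor p/k\rfloor$, $D\ge5/\eta$, $\epsilon=\eta/50$ and $w=p^{-1+\eta/2}$, and with $\lfloor p/4\rfloor$ pairs. At least $p/4$ variables remain free.

Whatever the value of $q$, the matrix $\Omega_0$ has at most $2p$ nonzero off-diagonal entries. Integrating Lemma A.5(i) over $\tau\sqrt n\in[p^{-5},p^{-4}]$ shows that (19) holds with $b=C_1p\log p$, where $C_1$ depends only on $A$. Put $A'=10C_1+A+1$ and $A''=3(A'+A)$. By (4), for large $n$,
$$
H_\tau\in\mathcal H(w',A'')\qquad\text{if }w'\le p^{-1/3}\text{ and }p^{-A'}\le\tau\le w'/\sqrt n .\tag{20}
$$
Now fix $C_0$ as in Lemma A.1, with $A''$ in place of $A$, and then fix $q$ and $\delta$. We have
$$
c\,\big\{1\wedge\sqrt{p\log p/n}\big\}\le\delta_n\le\sqrt{p\log p/n}.
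$$

We split the set $\{\|\Delta\|\le\delta_n\}$ according to the value of $\tau$. On this set the diagonal entries contribute a factor at most $(2\delta)^p\le1$ to $\mu$. When applying (19), it thus suffices to bound the prior probability of the off-diagonal entries.

*Case 1: $\tau<p^{-A'}$.* Since $\delta\le\rho/2$, the entry of $\Omega$ belonging to each pair has absolute value at least $\rho/2$. By (4), this has prior probability at most $(2p^{-A'}/\rho)^{\lfloor p/4\rfloor}\le e^{-2C_1p\log p}$ for large $n$. By (19), this case is negligible.

*Case 2: $p^{-A'}\le\tau\le w/\sqrt n$.* We have $pw^{1-14\epsilon}\le p^{\eta/2+14\epsilon}=o(k)$. By (20) and Lemma A.4, this case is negligible.

For the last two cases, let $U$ be the sum of $n\omega_{ij}^2$ over all paired variables $i$ and free variables $j$. The true values of these entries are zero, and their number $N$ lies between $p^2/16$ and $p^2$.

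*Case 3: $\tau\sqrt n\ge p^{-1/3}$.* If $\|\Delta\|\le\delta_n$, then $U\le pn\delta_n^2\le p^2\log p$. By Lemma A.5(ii), this has prior probability at most $\exp(-cp^{4/3}/\log p)$, and (19) applies.

*Case 4: $w<\tau\sqrt n<p^{-1/3}$.* This range is covered by a bounded number of intervals $[p^{-\beta-\epsilon},p^{-\beta}]$ with $\frac13\le\beta\le1-\eta/2$. Fix one of them, let $\mathcal T$ be the corresponding set of $\tau$, and put $w'=p^{-\beta}$. By (20), Lemma A.2 with $w'$, and Lemma A.3(i),
$$
\mathbb E\,1_{\mathcal S}\int U\,1\{\|\Delta\|\le\delta_n,\ \tau\in\mathcal T\}\,d\Pi(\cdot\mid X)\le4p^2(w')^{1-14\epsilon}.
$$
By Markov's inequality, the part where $U>R^2:=p^2(w')^{1-15\epsilon}$ is negligible. By Lemma A.5(ii), for $\tau\in\mathcal T$ the event $U\le R^2$ has prior probability at most
$$
\exp\big(-cp^{2-\beta-17\epsilon}\big)\le\exp\big(-cp^{1+\eta/2-17\epsilon}\big).
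$$
As $17\epsilon<\eta/2$, this part is negligible by (19). The four cases cover all $\tau>0$. ∎

**Proof of Theorem 4.1.** Construct $\Omega_0$ with $\zeta=\sqrt n\,\lambda$, $\epsilon=1/(4A)$, $C_0=6A$ and $D\ge4/\eta$. The assumptions imply $\|\Theta\|\to0$ and $\log p=o(n)$.

On the event $|S_{jj}-1|\le\delta$, the entries of the vector $z$ of a probe $j$ have conditional variance at most $2$. Outside an event of probability at most
$$
\mathbb P(\mathcal S^c)+2p^2\exp\big(-\zeta^2/(1024A^2)\big)\to0,
$$
the event $\mathcal S$ therefore occurs and $\|z\|_\infty\le\zeta/(16A)$ for all probes. We work on this event, and suppose that a minimizer satisfies $\|\widehat\Omega-\Omega_0\|\le\delta_n$.

Fix a probe, and define $x$, $G$ and $u$ from $\widehat\Omega$, with $a=0$. By the computation leading to (6) and (7), the coordinate $x_i$ minimizes
$$
t\mapsto\tfrac12\gamma(t-y)^2+n\operatorname{pen}(t/\sqrt n),\qquad\gamma=G_{ii},\quad y=u_i+z_i/\gamma .
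$$
By Lemma A.2(i), $\gamma\in[\frac12,2]$, so $|y-u_i|\le\zeta/(8A)$.

Comparison with $t=y$ and the second inequality in (9) give $\frac14(x_i-y)^2\le A\zeta(|x_i-y|+\zeta)$. Hence $|x_i-y|\le5A\zeta$ and $|x_i-u_i|\le C_0\zeta$.

Next suppose that $|u_i|\le\epsilon\zeta$, so that $|y|<\zeta/(2A)$. By the first inequality in (9), the objective at $t\ne0$ exceeds its value at $0$ by at least
$$
\gamma|t|\big(|t|/2-|y|\big)+A^{-1}\zeta(|t|\wedge\zeta).
$$
This is positive both for $|t|\le\zeta$ and for $|t|>\zeta$, so $x_i=0$.

We have shown that $x_i\in\Gamma(u_i)$ for all $i$, that is, $\xi=0$. By Lemma A.2(i), Lemma A.3(ii) applies to every probe. Then (17) gives $\|\widehat\Omega-\Omega_0\|>\delta_n$, a contradiction. ∎
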